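\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ovl}{\overline}
\newcommand{\wdt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[\L ojasiewicz inequality]{An elementary proof of the \L ojasiewicz inequality for power series in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's \L ojasiewicz inequality for polynomial systems over $\kk[[x,y]]$. The effective commutative algebra behind the original proof is replaced by a count of monomials. The argument works over every infinite field and gives explicit constants.
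\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complete Noetherian local ring with maximal ideal $\m$, and put $\|z\|:=e^{-\ord z}$, where $\ord$ is the $\m$-adic order. If a system of polynomials over $A$ is small at some point, how far can this point be from a zero of the system? In dimension one the answer is due to Greenberg:

\begin{theorem}\cite{Gr}\label{Gr}
Let $A$ be a complete discrete valuation ring and let $f\in A[z_1,\dots,z_m]^n$. There is a constant $a$ such that, for every $c\geq1$, each $\ovl z\in A^m$ with $\ord f(\ovl z)\geq ac$ is congruent modulo $\m^c$ to a zero of $f$.
\end{theorem}

When $f$ has a zero, this gives the \L ojasiewicz inequality
$$\|f(\ovl z)\|\geq\big(e^{-1}\dist(\ovl z,f^{-1}(0))\big)^a.$$
In higher dimension Theorem \ref{Gr} remains true with some function of $c$ in place of $ac$ \cite{Ar69}, \cite{PP}. The smallest one is the Artin function of $f$, and it may grow faster than linearly already for $A=\kk[[x,y]]$ \cite{Ro05}. For this ring, Rond \cite{Ro13} nevertheless obtained two \L ojasiewicz inequalities whose exponents depend only on the degree, the number of unknowns, and the order of contact of $\ovl z$ with the singular locus. They are stated in Theorem \ref{main} below.

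The only proof we know of is the original one. Following Artin \cite{Ar69}, it passes from two variables to one by Weierstrass division, and then invokes an effective form of Theorem \ref{Gr}. The latter is proved in \cite{Ro10}, in characteristic zero, by an induction on the height that uses degree bounds for primary decompositions, radicals and intersections of ideals \cite{He}, \cite{Se}, \cite{Te}. The second inequality needs in addition Seidenberg's bound for ideal quotients and the effective Nullstellensatz.

Our purpose is to prove both inequalities without any of these bounds. We keep the Weierstrass reduction (Proposition \ref{two}) and replace the rest by the following argument (Theorem \ref{one}). A count of monomials shows that the orders taken at a point of $\kk[[x]]^M$ by the polynomials of bounded degree leave a wide gap. Call a polynomial small if its order lies above the gap. A nonzero small polynomial of least degree has a derivative that is not small, so Hensel's lemma solves a triangular system of such polynomials. The same count then shows that every small polynomial of low degree vanishes at the solution. This solution does not depend on any given system of equations, which also leads to the second inequality. The only results used without proof are the Weierstrass theorems and the formal inverse function theorem.

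The count is a weak form of a theorem of Perron \cite{Pe}, which Jelonek \cite{Je} applied to the effective Nullstellensatz. The gap is a quantitative form of the fact that the rank of a valuation is at most the transcendence degree. The small polynomials play the role of the prime ideal of infinitely small elements in the ultraproduct proofs of approximation theorems \cite{BDLD}.

\section{Notations}

From now on $\kk$ is a field, $A:=\kk[[x,y]]$, $\m:=(x,y)$ and $z=(z_1,\dots,z_m)$. The order of a tuple or of a set of power series is the least order of its members, its norm is $e^{-\ord}$, and $\dist$ is the associated distance. Congruences between tuples are taken componentwise. Degrees are total degrees in all the variables, including $x$ and $y$. We omit $x$ and $y$ when evaluating, writing $f(\ovl z)$ for $f(x,y,\ovl z)$.

We use the Weierstrass theorems in the following form. If $\varphi\in A$ and $\varphi(0,y)$ has finite order $\rho$, then $\varphi$ is the product of a unit and a monic polynomial $P\in\kk[[x]][y]$ with $P\equiv y^\rho$ modulo $x$, and $A/(P)$ is a free $\kk[[x]]$-module with basis $1,y,\dots,y^{\rho-1}$. If $\kk$ is infinite and $\varphi\neq0$, a linear change of $x,y$ gives $\ord\varphi(0,y)=\ord\varphi$. Such a change preserves degrees and orders.

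\section{Jacobian ideal}

\begin{definition}\cite{Elk}
Let $f=(f_1,\dots,f_n)$ generate the ideal $I$ of $A[z]$. For $E\subset\{1,\dots,n\}$ put $f_E:=(f_i)_{i\in E}$. The ideal $H_f$ of $A[z]$ is generated by all the products $\delta\kappa$ where, for some $E$, the polynomial $\delta$ is a minor of size $|E|$ of $\partial f_E/\partial z$ and $\kappa I\subset(f_E)$.
\end{definition}

\begin{rmk}\label{kappa}
If $\xi$ is a zero of $f_E$ with coordinates in an $A$-algebra that is a domain, and if $\kappa(\xi)\neq0$, then $\xi$ is a zero of $f$.
\end{rmk}

The minors enter through Tougeron's version of Hensel's lemma. We recall its usual proof.

\begin{lemma}\cite{To}\label{hensel}
Let $R$ be a ring that is separated and complete with respect to an ideal $\mathfrak n$. Let $g\in R[z]^q$ and let $\delta$ be a $q\times q$ minor of $\partial g/\partial z$. Suppose that $\xi\in R^m$ satisfies $g(\xi)=\delta(\xi)^2\eps$ with $\eps_1,\dots,\eps_q\in\mathfrak n$. Then $g$ has a zero congruent to $\xi$ modulo the ideal $(\eps_1,\dots,\eps_q)$.
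\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix at $\xi$. Cramer's rule gives a matrix $J'$ with $JJ'=\delta(\xi)\,\mathrm{Id}_q$. For new variables $w=(w_1,\dots,w_q)$, Taylor's formula gives
$$g\big(\xi+\delta(\xi)J'w\big)=\delta(\xi)^2\big(\eps+\Phi(w)\big),\qquad \Phi(w)=w+\text{terms of degree}\geq2.$$
The map $\Phi$ has a formal inverse $\Psi\in R[[w]]^q$ with $\Psi(0)=0$. Take $w:=\Psi(-\eps)$.
\end{proof}

\section{Effective approximation in one variable}

In this section the field $\kk$ is arbitrary.

\begin{lemma}\label{count}
Let $g_0,\dots,g_\nu$ be polynomials over $\kk$ in $\nu\geq2$ variables, of degrees at most $d_0,\dots,d_\nu\geq1$. Put $N:=(\nu+1)^\nu d_0\cdots d_\nu$. Then the products $g_0^{\alpha_0}\cdots g_\nu^{\alpha_\nu}$ with $0\leq\alpha_i<N/d_i$ are linearly dependent over $\kk$.
\end{lemma}

\begin{proof}
There are $((\nu+1)N)^\nu$ products. They have degree less than $(\nu+1)N$, and there are fewer than $((\nu+1)N)^\nu$ monomials of such degree.
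\end{proof}

\begin{theorem}\label{one}
Let $M\geq1$, $D\geq2$, $u=(u_1,\dots,u_M)$ and $a(M,D):=D^{8^{M+2}}$. For every $\ovl u\in\kk[[x]]^M$ and every integer $c\geq1$ there are an integer $h$ and a point $\wdt u\in\kk[[x]]^M$ such that
$$c\leq h\leq a(M,D)\,c,\qquad \wdt u\equiv\ovl u\mod x^{3h},$$
and every $F\in\kk[x,u]$ with $\deg F\leq D$ and $\ord F(\ovl u)\geq h$ vanishes at $\wdt u$.
\end{theorem}

In particular Theorem \ref{Gr} holds with $a=a(M,D)$ for all systems in $\kk[x,u]$ of degree at most $D$.

\begin{proof}
Write $v(g):=\ord g(\ovl u)$ for $g\in\kk[x,u]$, and put
$$B:=(M+2)^{M+2}D,\qquad L:=B^{2^M},\qquad \Lambda:=L^{M+2}.$$
From $M+2\leq2^{M+1}$ and $(M+1)(M+2)\leq3\cdot2^M$ we get $B\leq D^{4\cdot2^M}$ and $\Lambda^{2M+2}\leq D^{24\cdot8^M}\leq a(M,D)$.

\medskip\noindent\emph{Step 1: a gap.}
Suppose that for each $j=0,\dots,M+1$ there is a polynomial $g_j$ of degree at most $L$ with $c\Lambda^{2j}\leq v(g_j)<c\Lambda^{2j+1}$. Then $v(g_{j+1})>\Lambda v(g_j)>0$, so the products $\prod g_j^{\alpha_j}$ with $0\leq\alpha_j<\Lambda$ have pairwise distinct finite orders at $\ovl u$. Hence they are linearly independent. This contradicts Lemma \ref{count}, because $(M+2)^{M+1}L^{M+1}\leq\Lambda$.

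Thus one of the integers $h=c\Lambda^{2j}$, $0\leq j\leq M+1$, has the property
$$\deg g\leq L\ \text{ and }\ v(g)\geq h\quad\Longrightarrow\quad v(g)\geq\Lambda h.$$
We call $g$ \emph{small} if $\deg g\leq L$ and $v(g)\geq h$. Since $L<\Lambda h$, no nonzero element of $\kk[x]$ is small.

\medskip\noindent\emph{Step 2: a triangular system.}
Let $Q$ have least degree among the nonzero small elements of a ring $\kk[x,u_{r+1},\dots,u_M]$. We claim that some $\partial Q/\partial u_i$ is nonzero. By minimality, this derivative is then not small.

In characteristic zero the claim is clear, since $Q\notin\kk[x]$. If it fails in characteristic $p$, then $Q\in\kk[x,u_{r+1}^p,\dots,u_M^p]$ and $p\leq L$. Using a basis $(\beta_j)$ of $\kk$ over $\kk^p$, we can write
$$Q=\sum_{j}\sum_{i=0}^{p-1}\beta_jx^iQ_{ij}^p,\qquad Q_{ij}\in\kk[x,u_{r+1},\dots,u_M],\quad\deg Q_{ij}<\deg Q.$$
By minimality the nonzero $Q_{ij}$ satisfy $v(Q_{ij})\leq h-1$. At $\ovl u$ the summands of least order cannot cancel, since they have the same $i$ and their initial coefficients are nonzero $\kk^p$-multiples of distinct $\beta_j$. So $v(Q)<ph\leq\Lambda h$, which is impossible. This proves the claim.

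Start with $r=0$. As long as $\kk[x,u_{r+1},\dots,u_M]$ contains a nonzero small polynomial of degree at most $B^{2^r}$, let $Q_{r+1}$ be one of least degree, renumber $u_{r+1},\dots,u_M$ so that $\partial Q_{r+1}/\partial u_{r+1}$ is not small, and increase $r$ by one. The process stops at some $r\leq M$, and then
\begin{equation}\label{free}
v(g)<h\quad\text{for all nonzero }g\in\kk[x,u_{r+1},\dots,u_M]\text{ with }\deg g\leq B^{2^r}.
\end{equation}
The matrix $(\partial Q_j/\partial u_i)_{i,j\leq r}$ is triangular, so its determinant has order at most $Mh$ at $\ovl u$. On the other hand $v(Q_j)\geq\Lambda h\geq(2M+3)h$. By Lemma \ref{hensel}, $Q_1,\dots,Q_r$ have a common zero $\wdt u\equiv\ovl u$ modulo $x^{3h}$. (If $r=0$, take $\wdt u=\ovl u$.) A polynomial has order less than $h$ at $\wdt u$ if and only if it has order less than $h$ at $\ovl u$. In particular the diagonal entries $\partial Q_j/\partial u_j$ do not vanish at $\wdt u$.

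\medskip\noindent\emph{Step 3: the other small polynomials.}
Let $\deg F\leq D$ and $v(F)\geq h$, and suppose that $F(\wdt u)\neq0$. Apply Lemma \ref{count} to the $M+2$ polynomials
$$x,\ u_{r+1},\dots,u_M,\ F,\ Q_1,\dots,Q_r,$$
whose degrees are at most $1,\dots,1,D,B,B^2,\dots,B^{2^{r-1}}$. Here $(M+2)N=B^{2^r}$. We obtain a relation
\begin{equation}\label{rel}
\sum_\alpha S_\alpha\,Q_1^{\alpha_1}\cdots Q_r^{\alpha_r}=0,\qquad S_\alpha=\sum_jC_{\alpha j}F^j,
\end{equation}
where the $C_{\alpha j}\in\kk[x,u_{r+1},\dots,u_M]$ have degree less than $B^{2^r}$ and are not all zero. Keep only the $\alpha$ for which some $C_{\alpha j}$ is nonzero.

At $\wdt u$, each nonzero $C_{\alpha j}$ has order less than $h$ by \eqref{free}, while $F$ has finite order at least $h$. So the nonzero terms of $S_\alpha$ have distinct finite orders at $\wdt u$, and $S_\alpha(\wdt u)\neq0$. Now substitute $u=\wdt u+w$ in \eqref{rel} and take the part of degree $\mu:=\min|\alpha|$ in $w$. This gives
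$$\sum_{|\alpha|=\mu}S_\alpha(\wdt u)\,\ell_1^{\alpha_1}\cdots\ell_r^{\alpha_r}=0,$$
where $\ell_j$ is the linear part of $Q_j(\wdt u+w)$. By Step 2 the forms $\ell_j$ are linearly independent over $\kk((x))$, hence algebraically independent. This is a contradiction.
\end{proof}

\section{\L ojasiewicz inequality in two variables}

In this section $\kk$ is infinite, of any characteristic. The following statement is \cite[Theorem 4.3]{Ro13}, with explicit constants.

\begin{theorem}\label{main}
Put $K_1:=1/e$, $K_2:=17$ and $K_3:=520$. Let $d\geq2$ and $m\geq1$. Let $f=(f_1,\dots,f_n)$ be polynomials of $\kk[x,y,z]$ of degree at most $d$ that have a common zero in $A^m$, and let $I$ be the ideal they generate in $A[z]$. For every $\ovl z\in A^m$ with $H_f(\ovl z)\neq0$,
\begin{equation}\label{eq1}
\|f(\ovl z)\|\geq\big(K_1\dist(\ovl z,f^{-1}(0))\big)^{d^{\left(1/\|H_f(\ovl z)\|\right)^{K_2m}}}.
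\end{equation}
If $H$ is an ideal of $A[z]$ with $\sqrt{H+I}=\sqrt{H_f+I}$, then for every $\ovl z\in A^m$ with $H(\ovl z)\neq0$,
\begin{equation}\label{eq2}
\|f(\ovl z)\|\geq\big(K_1\dist(\ovl z,f^{-1}(0))\big)^{d^{\left(1/\|H(\ovl z)\|\right)^{d^{K_3^m}}}}.
\end{equation}
\end{theorem}

We first solve the equations that occur in one minor. The reduction to one variable is that of \cite{Ar69} and \cite{Ro13}.

\begin{proposition}\label{two}
Let $g\in\kk[x,y,z]^q$ have degree at most $d$, where $d\geq2$, and let $\delta$ be a $q\times q$ minor of $\partial g/\partial z$. Let $t,c\geq1$ be integers and let $\ovl z\in A^m$ satisfy
$$\ord\delta(\ovl z)\leq t,\qquad \ord g(\ovl z)\geq d^{8^{7mt}}c.$$
Then $g$ has a zero congruent to $\ovl z$ modulo $\m^c$.
\end{proposition}

\begin{proof}
Put $\rho:=\ord\delta(\ovl z)^2\leq2t$. If $\rho=0$, apply Lemma \ref{hensel}. Otherwise, after a linear change of $x,y$, the Weierstrass theorems give
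$$\delta(\ovl z)^2=\text{unit}\cdot\ovl P,\qquad\ovl z=\ovl Z+\ovl Pw,$$
where $\ovl P\in\kk[[x]][y]$ is monic of degree $\rho$ in $y$, the components of $\ovl Z\in\kk[[x]][y]^m$ have degree less than $\rho$ in $y$, and $w\in A^m$. Replace the coefficients $\ovl u\in\kk[[x]]^M$ of $\ovl P-y^\rho$ and $\ovl Z$ by indeterminates $u$, and call the resulting polynomials $P$ and $Z$. Here $M=(m+1)\rho\leq4mt$.

Divide $\delta(Z)^2$ and the $g_i(Z)$ by $P$ as polynomials in $y$, and let $\mathcal F\subset\kk[x,u]$ be the set of coefficients of the remainders. The dividends have total degree at most $D:=4mdt$. So do the elements of $\mathcal F$, since replacing $y^\rho$ by $y^\rho-P$ does not raise the total degree.

Put $N:=a(M,D)(c+\rho)$. As $\rho(c+\rho)\leq D^2c$ and $D\leq d^{4mt}$, we have
$$\rho N\leq d^{4mt(8^{4mt+2}+2)}c\leq d^{8^{7mt}}c\leq\ord g(\ovl z).$$
Since $\m^\rho\subset(\ovl P,x)$, it follows that $\delta(\ovl z)^2$ and the $g_i(\ovl z)$ lie in $(\ovl P,x^N)$. Their coordinates in the basis $1,\dots,y^{\rho-1}$ of $A/(\ovl P)$ are the $F(\ovl u)$, $F\in\mathcal F$, which therefore have order at least $N$. By Theorem \ref{one}, $\mathcal F$ has a common zero $\wdt u\equiv\ovl u$ modulo $x^{c+\rho}$.

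Let $\wdt P$, $\wdt Z$ be the values of $P$, $Z$ at $\wdt u$, and put $z':=\wdt Z+\wdt Pw$. Then $\wdt P$ divides $\delta(z')^2$ and all the $g_i(z')$. Modulo $\m^{c+\rho}$ we have $z'\equiv\ovl z$ and $\wdt P\equiv\ovl P$. So $\wdt P$ and $\delta(z')^2$ both have order $\rho$ and differ by a unit factor, while $\ord g(z')\geq c+\rho$. Hence $g(z')=\delta(z')^2\eps$ with $\ord\eps\geq c$, and Lemma \ref{hensel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s:=\ord H(\ovl z)$, where $H:=H_f$ in the case of \eqref{eq1}. By the assumption on the radicals,
\begin{equation}\label{prime}
\text{a prime of $A[z]$ that contains $I$ but not $H$ misses some generator $\delta\kappa$ of $H_f$.}
\end{equation}

If $s=0$, both exponents equal $d$ and it suffices to show that $\dist(\ovl z,f^{-1}(0))\leq\|f(\ovl z)\|$. We may assume $f(\ovl z)\equiv0$ modulo $\m$. By \eqref{prime} some $(\delta\kappa)(\ovl z)$ is a unit, and Lemma \ref{hensel} and Remark \ref{kappa} give the result.

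Now let $s\geq1$. Call an integer $t\geq1$ \emph{admissible} if there are a set $E$ and a minor $\delta$ of size $|E|$ of $\partial f_E/\partial z$ such that $\ord\delta(\ovl z)\leq t$ and every zero of $f_E$ congruent to $\ovl z$ modulo $\m^{3t}$ is a zero of $f$. If $t$ is admissible, then
\begin{equation}\label{loj}
\|f(\ovl z)\|\geq\big(e^{-1}\dist(\ovl z,f^{-1}(0))\big)^{b(t)},\qquad b(t):=d^{e^{17mt}}.
\end{equation}
Indeed $3t\,d^{8^{7mt}}\leq d^{8^{8mt}}\leq b(t)$. So if $\ord f(\ovl z)\geq b(t)c$ with $c\geq1$, Proposition \ref{two}, applied to $f_E$ with $3tc$ in place of $c$, gives a zero of $f$ congruent to $\ovl z$ modulo $\m^c$. If the distance is nonzero, it equals $e^{-(c-1)}$ for some $c\geq1$. For this $c$ there is no such zero, so $\ord f(\ovl z)<b(t)c$, which gives \eqref{loj}.

\medskip\noindent\emph{The first inequality.}
Some generator $\delta\kappa$ of $H_f$ has order $s$ at $\ovl z$. Then $\kappa$ does not vanish at any point congruent to $\ovl z$ modulo $\m^{3s}$. By Remark \ref{kappa}, $s$ is admissible, and \eqref{loj} with $t=s$ is \eqref{eq1}.

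\medskip\noindent\emph{The second inequality.}
Choose $\eta\in H$ and linear coordinates $x,y$ such that the restriction of $\eta(\ovl z)$ to $y=0$ has order $s$. Apply Theorem \ref{one} to the point $\ovl z(x,0)$, with $M=m$, $D=md\leq d^m$ and $c=s+1$. We get an integer $h$ and a point $\zeta\in\kk[[x]]^m$ with
$$s<h\leq2s\,d^{m8^{m+2}},\qquad\zeta\equiv\ovl z(x,0)\mod x^{3h}.$$
Since $17mh\leq s\,d^{6m+m8^{m+2}}\leq s\,d^{520^m}$, it is enough to prove \eqref{loj} for $t=h$. This is trivial if $\ord f(\ovl z)<h$, because $h\leq b(h)$. So we assume $\ord f(\ovl z)\geq h$ and show that $h$ is admissible.

Let $\pi:A[z]\to\kk[[x]]$ be given by $y\mapsto0$, $z\mapsto\zeta$. Then $\pi(I)=0$ by Theorem \ref{one}, and $\pi(\eta)\neq0$ since $3h>s$. By \eqref{prime} there are $E$, $\delta$, $\kappa$ with $\pi(\delta\kappa)\neq0$. As $\deg\delta\leq md$ and $\pi(\delta)\neq0$, Theorem \ref{one} shows that the restriction of $\delta(\ovl z)$ to $y=0$ has order less than $h$. In particular $\ord\delta(\ovl z)<h$.

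Let $\wdt z$ be a zero of $f_E$ congruent to $\ovl z$ modulo $\m^{3h}$. To see that $f(\wdt z)=0$, we join $\wdt z$ to $\zeta$ by a path of zeros of $f_E$. Put $\Delta:=\delta(\wdt z)$. Since $\ord\Delta(x,0)<h$, we can write
$$\zeta-\wdt z(x,0)=x\,\Delta(x,0)^2\,\theta,\qquad\theta\in\kk[[x]]^m.$$
Consider the $(x,y)$-adically complete domain $R:=\kk[T][[x,y]]$ and the point
$$\xi:=\wdt z+xT\Delta^2\theta\in R^m.$$
Modulo $xT\Delta^2$ we have $f_E(\xi)\equiv0$ and $\delta(\xi)\equiv\Delta$. So $\delta(\xi)$ is $\Delta$ times a unit, and $f_E(\xi)=\delta(\xi)^2\eps$ with $\eps\equiv0$ modulo $xT$. Lemma \ref{hensel} gives a zero $\xi'\in R^m$ of $f_E$ congruent to $\xi$ modulo the components of $\eps$.

The specialization $T\mapsto1$, $y\mapsto0$ sends $\xi$ to $\zeta$. It sends $\eps$ to $0$, because $\pi(f_E)=0$ and $\pi(\delta)\neq0$. Hence it sends $\xi'$ to $\zeta$ and $\kappa(\xi')$ to $\pi(\kappa)\neq0$. By Remark \ref{kappa}, $f(\xi')=0$. The specialization $T\mapsto0$ sends $\xi'$ to $\wdt z$, so $f(\wdt z)=0$.
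\end{proof}

As in \cite{Ro13}, the first inequality gives a doubly exponential bound for isolated singularities.

\begin{corollary}
Let $f$ be as in Theorem \ref{main}. If $I\subset(z)$ and $(z)^l\subset H_f$, then the Artin function of $f$ is at most $c\mapsto(c+1)\,d^{e^{17mlc}}$.
\end{corollary}

\begin{proof}
If $\ord\ovl z\geq c$, then $0$ is a zero of $f$ congruent to $\ovl z$ modulo $\m^c$. Otherwise $\ord H_f(\ovl z)\leq lc$. In that case, by \eqref{eq1}, the inequality $\ord f(\ovl z)\geq(c+1)\,d^{e^{17mlc}}$ implies $\dist(\ovl z,f^{-1}(0))\leq e^{-c}$.
\end{proof}

\end{document}
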